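\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\md{\mathcal{D}}
\def\me{\mathcal{E}}
\def\mm{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title[Nonlocal diffusion--convection]{Large time behaviour for nonlocal diffusion--convection equations in all dimensions and for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the first term in the large time behaviour of the solutions of $u_t=J\ast u-u-\partial_{x_N}(|u|^{q-1}u)$ in $\rr^N$, for every $N\geq1$, every $q>0$ with $q\neq1$, and every integrable datum, of any sign. When $J$ has finite second moment, uniform convergence holds for all bounded integrable data exactly when $q\geq 1+1/N$. The proof rests on an inequality between superlevel sets. It also covers kernels with heavy tails, stable operators and the Laplacian.
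\end{abstract}

\maketitle

\section{Introduction}

Our starting point is Hamer's model \cite{Ha} for a radiating gas,
\[
u_t+\Big(\frac{u^2}2\Big)_x=K\ast u-u,\qquad K(x)=\tfrac12e^{-|x|}.
\]
Lauren\c cot \cite{La05} showed that its solutions approach a source solution of the viscous Burgers equation. Ignat and Pazoto \cite{IP} treated the more general equation
\begin{equation}\label{gas}
u_t=J\ast u-u-(|u|^{q-1}u)_x,\qquad x\in\rr,
\end{equation}
for $q\geq2$ and a continuous, even probability density $J$ with finite second moment. For data in $L^1(\rr)\cap L^\infty(\rr)$ they found the asymptotic profile in $L^p(\rr)$, $p<\infty$.

Here we determine the profile in every dimension and for every exponent. We write $x=(x',x_N)\in\rr^{N-1}\times\rr$, $\partial_N=\partial_{x_N}$, $f(s)=|s|^{q-1}s$, and study the system
\begin{equation}\label{main}
\left\{
\begin{array}{ll}
u_t+\partial_N f(u)=Lu,& x\in \rr^N,\ t>0,\\[6pt]
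u(0)=\varphi.
\end{array}
\right.
\end{equation}
A convection term $\mathbf a\cdot\nabla f(u)$ with $\mathbf a\ne0$ takes this form after a linear change of variables. The linear case $q=1$ is left aside. Our model operator is $Lu=J\ast u-u$, but the proof applies to a L\'evy operator
\begin{equation}\label{levy}
L\phi(x)=b\cdot\nabla\phi+\dv(A\nabla\phi)+\int_{\rr^N\setminus\{0\}}\big(\phi(x+z)-\phi(x)-z\cdot\nabla\phi(x)\mathbf 1_{|z|<1}\big)\,\nu(dz),
\end{equation}
where $b\in\rr^N$, $A=A^T\geq0$, $\nu\geq0$ and $\int\min\{1,|z|^2\}\,\nu(dz)<\infty$. Its symbol $\psi$ is defined by $\widehat{L\phi}=-\psi\hat\phi$. We assume the following.
\begin{itemize}
\item[(H1)] $\psi(\xi)=\psi_0(\xi)+o(|\xi|^\sigma)$ as $\xi\to0$, where $\psi_0$ is continuous, positively homogeneous of degree $\sigma\in(0,2]$, and $\re\psi_0(\xi)>0$ for $\xi\neq0$.
\item[(H2)] Either (a) $\nu$ has a nonzero absolutely continuous part, or (b) $\re\psi(\xi)\geq c|\xi|^\sigma$ on $\rr^N$ for some $c>0$.
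\end{itemize}
Let $L_0$ and $L_0'$ be the L\'evy operators with symbols $\psi_0(\xi)$ and $\psi_0(\xi',0)$. The second acts only on $x'$, and it is zero when $N=1$.

For any probability density $J$ with mean zero and finite second moment, $Lu=J\ast u-u$ satisfies (H1) and (H2), with
\[
\sigma=2,\qquad L_0=\dv(A_J\nabla\,\cdot\,),\qquad A_J=\frac12\int_{\rr^N}z\otimes z\,J(z)\,dz.
\]
No symmetry, continuity or boundedness of $J$ is needed, and a nonzero mean is removed by passing to a moving frame. The hypotheses also hold for even kernels with $J(x)\sim c|x|^{-N-\sigma}$ at infinity, $\sigma<2$, for nondegenerate strictly stable operators, and for $L=\Delta$.

Set
\[
q_*=1+\frac{\sigma-1}N,\qquad \alpha=\max\Big\{\frac N\sigma,\ \frac1q\Big(1+\frac{N-1}\sigma\Big)\Big\},\qquad \beta=\alpha-\frac{N-1}\sigma .
\]
Thus $\beta=1/\sigma$ if $q\geq q_*$ and $\beta>1/\sigma$ if $q<q_*$. The limit equation is
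\begin{equation}\label{limit}
\begin{array}{ll}
U_t=L_0U&\text{if }q>q_*,\\[3pt]
U_t+\partial_Nf(U)=L_0U\qquad&\text{if }q=q_*,\\[3pt]
U_t+\partial_Nf(U)=L_0'U&\text{if }q<q_*.
\end{array}
\end{equation}
Solutions are understood in the entropy sense, and a \emph{source solution} of mass $M$ is a solution of constant sign with initial datum $M\delta_0$; see Section \ref{prelim}. We write $\|\cdot\|_p$ for the norm of $L^p(\rr^N)$.

\begin{theorem}\label{asimp}
Let $N\geq1$, $q>0$, $q\neq1$, and assume {\rm(H1)} and {\rm(H2)}. For each $M\in\rr$ equation \eqref{limit} has a unique source solution $U_M$. It has the form
\begin{equation}\label{self}
U_M(t,x)=t^{-\alpha}F_M(t^{-1/\sigma}x',t^{-\beta}x_N),\qquad F_M\in L^1(\rr^N)\cap L^\infty(\rr^N).
\end{equation}
Let $\varphi\in L^1(\rr^N)$, let $M=\int\varphi$, and let $u$ be the solution of \eqref{main}.
\begin{itemize}
\item[(i)] If $1\leq p<\infty$ and $\varphi\in L^p(\rr^N)$, then
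\begin{equation}\label{lim.t}
\lim_{t\to\infty}t^{\alpha(1-\frac1p)}\|u(t)-U_M(t)\|_p=0.
\end{equation}
\item[(ii)] If $q\geq q_*$, $q>1$ and $\varphi\in L^\infty(\rr^N)$, then \eqref{lim.t} holds for $p=\infty$.
\item[(iii)] If $q<q_*$ and $M\neq0$, then \eqref{lim.t} with $p=\infty$ holds for at most one of the data $\varphi(\cdot+he_N)$, $h\in\rr$.
\end{itemize}
\end{theorem}

For kernels with finite second moment we have $q_*=1+1/N$, and the theorem gives the exact set of pairs $(q,p)$ for which \eqref{lim.t} holds for all data in $L^1\cap L^p$. The same is true whenever $\sigma\geq1$. No rate of convergence is valid for all data (Remark \ref{norate}).

Let us compare this with earlier results. The range $1<q<2$ for \eqref{gas}, left open in \cite{IP}, was settled by Cazacu, Ignat and Pazoto \cite{CIP}, for data of any sign. They predicted the analogous result for $N\geq2$ and $1<q<1+1/N$, and Theorem \ref{asimp} confirms this prediction. Hamer's system in several dimensions, with a smooth flux, is studied in \cite{DF,LK}. To our knowledge, for $Lu=J\ast u-u$ the range $q<1$, the heavy-tailed kernels, and uniform convergence for arbitrary bounded data are new even when $N=1$.

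For $L=\Delta$ the theory is due to Escobedo, V\'azquez and Zuazua \cite{EZ,EVZ1,EVZ2} and Carpio \cite{Ca} when $q>1$, and to Lauren\c cot \cite{La98} when $q<1$ and $N=1$. For the fractional Laplacian see \cite{BKW,IS}. The closest general results are those of Endal, Ignat and Quir\'os, for symmetric stable operators \cite{EIQ1} and for the Laplacian with $q<1$ \cite{EIQ2}. They prove \eqref{lim.t} for $p<\infty$, bounded nonnegative data and $q>1-1/N$. Theorem \ref{asimp} removes the sign condition, which answers a question raised in \cite[Section 1.3]{EIQ2}. It also removes the lower bound on $q$, which is imposed in those papers to ensure conservation of mass. Since the flux acts in a single direction, mass is in fact conserved for all $q>0$.

As in \cite{IP}, we use the scaling method. Uniqueness of the limit comes from comparing primitives in $x_N$, an idea taken from \cite{EVZ2} and also used in \cite{EIQ1,EIQ2}. The main difficulty is that $J\ast u-u$ does not regularize, while the Oleinik estimate for $u^{q-1}$ in \cite{CIP} is restricted to $1<q\leq2$. We apply Oleinik's argument only between two levels $K$ and $\Lambda K$, where $f$ is uniformly convex or concave for every $q\ne1$. This gives an inequality between superlevel sets, Proposition \ref{levels}, and with it the sharp decay. The same truncation gives compactness. Solutions that change sign are reduced to nonnegative ones by comparison, so that the compensated compactness of \cite{CIP} and the kinetic arguments of \cite{Ca} are not needed. Uniform convergence follows from De Giorgi's iteration above a barrier, in the spirit of \cite{CCV}, stopped when the time step reaches the scale of a single jump. Estimates for $(|u|-k)^+$ are also used in \cite{DIQ}, for the local equation with non-integrable data.

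We do not decide the case $p=\infty$ when $q_*\leq q<1$, a range which is nonempty only if $\sigma<1$.

Section \ref{prelim} contains the facts on entropy solutions that we need, and Section \ref{proofs} contains the proof of Theorem \ref{asimp}.

\section{Preliminaries}\label{prelim}

In this section $L$ is any operator of the form \eqref{levy}, and $g:\rr\to\rr$ is continuous with $g(0)=0$. We consider
\begin{equation}\label{claws}
u_t+\partial_Ng(u)=Lu\quad\text{in }Q=(0,\infty)\times\rr^N,\qquad u(0)=\varphi .
\end{equation}
This includes \eqref{main}, its rescalings, and \eqref{limit}. We write $\tau_hv=v(\cdot+h)$ and $\bar v(x')=\int_\rr v(x',x_N)\,dx_N$. When $N=1$, $\rr^{N-1}$ is a point of measure one.

For a convex $\eta\in C^2(\rr)$ let $B_\eta(r,s)=\eta(s)-\eta(r)-\eta'(r)(s-r)$ and $\Psi_\eta(s)=\eta'(s)g(s)-\int_0^s\eta''g$, and set
\[
\Gamma_\eta(u)(x)=\eta''(u)|A^{1/2}\nabla u|^2+\int B_\eta\big(u(x),u(x+z)\big)\,\nu(dz).
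\]

\begin{definition}
Let $\varphi\in L^1\cap L^\infty$. A function $u\in C([0,\infty);L^1(\rr^N))\cap L^\infty(Q)$ is an entropy solution of \eqref{claws} if $u(0)=\varphi$, $A^{1/2}\nabla u\in L^2_{loc}(Q)$, and for every convex $\eta\in C^2(\rr)$
\begin{equation}\label{entropy}
\partial_t\eta(u)+\partial_N\Psi_\eta(u)+\Gamma_\eta(u)\leq L\eta(u)
\end{equation}
in the sense of distributions on $Q$.
\end{definition}

This notion is modelled on \cite{KU}. If $Lu=J\ast u-u$, then $L\eta(u)-\Gamma_\eta(u)=\eta'(u)Lu$, and we recover the definition used in \cite{IP}. The choices $\eta(s)=\pm s$ show that $u$ is a weak solution.

We write $L_n\to L$ if the symbols converge pointwise. We use the following classical facts \cite[Chapter 15, in particular Theorem 15.14]{Ka}. A continuous pointwise limit of symbols is a symbol. If $L_n\to L$, then $\psi_n\to\psi$ locally uniformly and $|\psi_n(\xi)|\leq C(1+|\xi|^2)$. Moreover, for each $r>0$ with $\nu(\{|z|=r\})=0$, the restrictions of $\nu_n$ to $\{|z|>r\}$ converge to that of $\nu$ against bounded continuous functions, and
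\begin{equation}\label{triple}
A_n+\frac12\int_{|z|\leq r}z\otimes z\,\nu_n(dz)\to A+\frac12\int_{|z|\leq r}z\otimes z\,\nu(dz).
\end{equation}

Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and put $\chi_{r,R}(x)=\chi(|x'|/r)\chi(|x_N|/R)$. If $L_n\to L$, Fourier inversion shows that $L_n\phi\to L\phi$ and $L_n^*\phi\to L^*\phi$ uniformly for $\phi\in C_c^\infty$, and that
\begin{equation}\label{cut}
\sup_n\|L_n^*\chi_{r,R}\|_\infty\to0\quad\text{as }r,R\to\infty .
\end{equation}

For Lipschitz fluxes, results like the next one are well known \cite{Kr,LM,KU}. We include a proof because we need merely continuous fluxes, and limits in which jumps turn into a local diffusion.

\begin{theorem}\label{wp}
For every $\varphi\in L^1\cap L^\infty$, problem \eqref{claws} has a unique entropy solution $u(t)=S_t\varphi$. The maps $S_t$ extend to a semigroup of contractions of $L^1(\rr^N)$. They preserve mass and order, commute with translations, and do not increase any $L^p$ norm.

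If $L_n\to L$, $g_n\to g$ locally uniformly and $\varphi_n\to\varphi$ in $L^1$, then the corresponding solutions converge in $C([0,T];L^1(\rr^N))$ for every $T$.
\end{theorem}

\begin{proof}
\textbf{Step I. Kato's inequality.}
We double the variables. Let $u=u(t,x)$ and $v=v(s,y)$ be entropy solutions, let $\eta\in C^2$ be convex and even, and put $W=\eta(u-v)$. Write \eqref{entropy} for $u$ with the entropy $\eta(\cdot-v)$ and for $v$ with the entropy $\eta(u-\cdot)$. Adding, we get
\[
(\partial_t+\partial_s)W+\partial_{x_N}\Psi_1+\partial_{y_N}\Psi_2\leq L_xW+L_yW-\Gamma_1-\Gamma_2,
\]
where the fluxes $\Psi_i$ are normalized to vanish when $u=v$.

Let $\widetilde L$ be the operator \eqref{levy} acting through the translations $(x,y)\mapsto(x+z,y+z)$. The first order terms cancel in $(\widetilde L-L_x-L_y)W$. Its second order part is
\[
-2\eta''(u-v)\,A^{1/2}\nabla u\cdot A^{1/2}\nabla v\geq-\eta''(u-v)\big(|A^{1/2}\nabla u|^2+|A^{1/2}\nabla v|^2\big).
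\]
Put $c=u-v$, $h=\tau_zu-u$ and $k=\tau_zv-v$. The jump part is the distributional limit, as $r\to0$, of the $\nu$-integral over $|z|>r$ of
\[
\eta(c+h-k)-\eta(c+h)-\eta(c-k)+\eta(c)\geq-B_\eta(c,c+h)-B_\eta(c,c-k);
\]
the two sides here differ by $B_\eta(c,c+h-k)\geq0$. Hence $L_xW+L_yW-\Gamma_1-\Gamma_2\leq\widetilde LW$.

Now let $\eta\to|\cdot|$ with $|\eta'|\le1$, and test with $\phi(t,x)\omega(t-s,x-y)$, where $\omega$ is a mollifier. All the operators then act only on $\phi$. As $\omega$ concentrates we obtain
\begin{equation}\label{kato}
\partial_t|u-v|+\partial_N\big[\sgn(u-v)(g(u)-g(v))\big]\leq L|u-v|\quad\text{in }Q.
\end{equation}

\textbf{Step II. Contraction and mass.}
For each $\eps>0$ we have $|g(s)|\leq\eps+C_\eps|s|$ on the range of $u$. Therefore
\begin{equation}\label{flux}
\int|g(u)||\partial_N\chi_{r,R}|\,dx\leq C\big(\eps r^{N-1}+C_\eps R^{-1}\|u\|_1\big),
\end{equation}
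and the left side tends to zero as $R\to\infty$ with $r$ fixed. Test \eqref{kato} and the weak formulation with $\chi_{r,R}$, and let first $R\to\infty$ and then $r\to\infty$. This gives $L^1$ contraction and conservation of mass. Uniqueness and translation invariance follow. Order is preserved because $2w^+=|w|+w$.

Take $v=0$ in \eqref{kato}, test with $\chi_{r',R'}-\chi_{r,R}$, and let $R'\to\infty$ and then $r'\to\infty$. This gives
\begin{equation}\label{tail}
\int|u(t)|(1-\chi_{r,R})\leq\int|\varphi|(1-\chi_{r,R})+t\|\varphi\|_1\|L^*\chi_{r,R}\|_\infty+\int_0^t\!\!\int|g(u)||\partial_N\chi_{r,R}|.
\end{equation}

\textbf{Step III. Passage to the limit.}
Let $u_n$ be uniformly bounded entropy solutions for $L_n,g_n,\varphi_n$ as in the statement. We have $\|\tau_hu_n(t)-u_n(t)\|_1\leq\|\tau_h\varphi_n-\varphi_n\|_1$, and the tails are uniformly small by \eqref{cut}, \eqref{flux} and \eqref{tail}. So the functions $u_n(t)$, $t\leq T$, lie in a compact subset of $L^1$. For each $\phi\in C_c^\infty$ the maps $t\mapsto\int u_n(t)\phi$ are uniformly Lipschitz. Hence a subsequence converges in $C([0,T];L^1)$, for every $T$, to some $u$.

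All the terms of \eqref{entropy} other than $\Gamma_\eta$ pass to the limit. It remains to show that, for $0\leq\phi\in C_c^\infty(Q)$,
\begin{equation}\label{lsc}
\iint\phi\,\Gamma_\eta(u)\leq\liminf_{n\to\infty}\iint\phi\,\Gamma^n_\eta(u_n),
\end{equation}
where $\Gamma^n_\eta$ is associated with $L_n$. The right side is finite by \eqref{entropy}.

By \eqref{triple} there are $r_n\to0$ with $A_n+\frac12\int_{|z|\leq r_n}z\otimes z\,\nu_n(dz)\to A$. The bounded continuous functions $z\mapsto\iint\phi B_\eta(u_n,\tau_zu_n)$ converge uniformly. So the contribution of the jumps $|z|>r_n$ has lower limit at least equal to the whole jump part of $\iint\phi\,\Gamma_\eta(u)$.

For the remaining part we mollify, as in \cite{Po}. Let
\[
\mathcal Q_n(w;\phi)=\iint\phi\Big(|A_n^{1/2}\nabla w|^2+\frac12\int_{|z|\leq r_n}|\tau_zw-w|^2\nu_n(dz)\Big).
\]
Suppose that $w_n\to w$ boundedly in $L^1_{loc}(Q)$, and let $\phi_\eps=(\phi-\eps)^+$. For a mollifier $\omega$ in $x$ with small support, Jensen's inequality and Taylor's formula give
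\[
\mathcal Q_n(w_n;\phi)\geq\mathcal Q_n(w_n\ast\omega;\phi_\eps)\to\iint\phi_\eps|A^{1/2}\nabla(w\ast\omega)|^2 .
\]
Hence $\liminf\mathcal Q_n(w_n;\phi)\geq\iint\phi|A^{1/2}\nabla w|^2$. With $w_n=u_n$ and $\eta(s)=s^2/2$ this shows that $A^{1/2}\nabla u\in L^2_{loc}(Q)$.

For a general $\eta$, divide an interval containing the ranges of the $u_n$ into finitely many intervals $I_j$. Let $T_j$ be the projection of $\rr$ onto $\overline{I_j}$, and let $c_j=\inf_{I_j}\eta''$. Taylor's formula gives $B_\eta(r,s)\geq\frac12\sum_jc_j(T_js-T_jr)^2$. So the remaining part is at least $\sum_jc_j\mathcal Q_n(T_ju_n;\phi)$, whose lower limit is at least
\[
\iint\phi\sum_jc_j\mathbf 1_{I_j}(u)|A^{1/2}\nabla u|^2.
\]
Refining the partition proves \eqref{lsc}. Thus $u$ is an entropy solution, and by uniqueness the whole sequence converges.

\textbf{Step IV. Existence.}
Call \eqref{claws} \emph{regular} if $A>0$, $\nu$ is finite with compact support, $g$ is smooth and $\varphi\in C_c^\infty$. By standard parabolic theory a regular problem has a classical solution, which belongs to $C^1([0,\infty);W^{k,1})$ for all $k$. It satisfies \eqref{entropy} with equality, and its $L^p$ norms do not increase.

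Every problem is a limit of regular ones: take $A+I/n$, restrict $\nu$ to $\{1/n<|z|<n\}$, smooth $g$, and cut off and mollify $\varphi$. Step III now gives existence and the $L^p$ bounds, and then stability for uniformly bounded data. The statements for data in $L^1$ follow by truncation and contraction.
\end{proof}

For $\varphi\in L^1$, \emph{the solution} means $S_t\varphi$. A \emph{source solution} of mass $M$ is a function $U\in C((0,\infty);L^1)$ of constant sign such that $U(t+s)=S_tU(s)$ for $s,t>0$, and $\int U(t)\phi\to M\phi(0)$ as $t\to0$ for every bounded continuous $\phi$.

Let $P_t'$ be the probability measure on $\rr^{N-1}$ with Fourier transform $e^{-t\psi(\xi',0)}$. We also define
\[
\md(u,v)=\int_{\rr^{N-1}}\sup_{y\in\rr}\int_{-\infty}^y(u-v)\,dx_N\,dx',\qquad
\me(w)=\frac1{(2\pi)^{N}}\int_{\rr^N}\re\psi\,|\hat w|^2\,d\xi .
\]
The functional $\md$ is nonnegative and continuous on $L^1\times L^1$. When (H2a) holds we fix a bounded function $\rho\geq0$, with compact support in $\rr^N\setminus\{0\}$, such that $\nu\geq\rho\,dz$ and $\theta:=\int\rho>0$. Then
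\begin{equation}\label{split}
L\phi=L_1\phi+\int\phi(\cdot+z)\rho(z)\,dz-\theta\phi,
\end{equation}
where $L_1$ is again a L\'evy operator.

\begin{lemma}\label{prop}
Let $\varphi\in L^1(\rr^N)$ and $u(t)=S_t\varphi$.

{\rm(a)} We have $\bar u(t)=P'_t\ast\bar\varphi$, and $\md(S_t\varphi,S_t\tilde\varphi)\leq\md(\varphi,\tilde\varphi)$ for all $\tilde\varphi\in L^1$.

{\rm(b)} Let $0\leq\varphi\leq H$ and $0<K<H$. Assume that $g$ is smooth near $[K,H]$, with $|g''|\geq\gamma>0$ on $[K,H]$. Let $w$ be the solution with flux $g(K+\cdot)-g(K)$ and datum $(\varphi-K)^+$. Then
\[
u\leq K+w,\qquad \sgn(g''(K))\,\partial_Nw\leq\frac1{\gamma t},\qquad w^2\leq\frac{2\bar w}{\gamma t}.
\]

{\rm(c)} Let $\Phi\in C_c^\infty(\rr^N)$ and $|\varphi|,|\Phi|\leq H$. Assume either that $\Phi=0$ and $c_\Phi=0$, or that $g\in C^1$ and
\[
c_\Phi>\|L\Phi\|_\infty+\ell\|\partial_N\Phi\|_\infty,\qquad\ell=\max_{[-H,H]}|g'|.
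\]
Then for every $k\geq0$ the function $w=(u-\Phi-c_\Phi t-k)^+$ satisfies, for $0\leq t_1\leq t_2$,
\begin{equation}\label{energy}
\|w(t_2)\|_1\leq\|w(t_1)\|_1,\qquad\|w(t_2)\|_2^2+2\int_{t_1}^{t_2}\me(w)\,dt\leq\|w(t_1)\|_2^2 .
\end{equation}
If {\rm(H2a)} holds, then also
\begin{equation}\label{damp}
\|w(t_2)\|_\infty\leq e^{-\theta(t_2-t_1)}\|w(t_1)\|_\infty+\theta^{-1}\|\rho\|_\infty\|w(t_1)\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
The regular approximations can be chosen to satisfy the hypotheses. The conclusions pass to the limit by Theorem \ref{wp} and, for $\me$, by Fatou's lemma. So we may assume that all solutions are classical. In (b) we cut off and mollify $\varphi$ and $(\varphi-K)^+$ in the same way, which preserves $u(0)\le K+w(0)$ and $0\le w(0)\le H-K$.

(a) The first claim follows by integrating in $x_N$. The function $Z=\int_{-\infty}^{x_N}(S_t\varphi-S_t\tilde\varphi)$ is bounded and solves $Z_t+c(t,x)\partial_NZ=LZ$ with a bounded coefficient $c$. The function $P_t'\ast\sup_yZ(0,\cdot,y)$ does not depend on $x_N$ and solves the same equation. By the maximum principle it lies above $Z$. We take the supremum in $x_N$ and integrate in $x'$.

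(b) The function $K+w$ solves the equation in \eqref{claws} and takes values in $[K,H]$. The maximum principle gives $u\leq K+w$. The function $v=\sgn(g''(K))\partial_Nw$ satisfies
\[
v_t+g'(K+w)\partial_Nv+\gamma v^2\leq Lv,
\]
so $v\leq1/(\gamma t)$. Consequently, on one side of any point $x$, the graph of $w(t,x',\cdot)$ lies above a triangle of height $w(t,x)$ and base $\gamma tw(t,x)$. This gives the last inequality.

(c) Put $\zeta=\Phi+c_\Phi t+k$ and $v=u-\zeta$. Then
\begin{equation}\label{eq.v}
v_t+\partial_Ng(u)\leq Lv-\ell\|\partial_N\Phi\|_\infty .
\end{equation}
For $s>0$ the set $\{v(t)>s\}$ is bounded, and $\partial_N(g(u)-g(\zeta+s))$ has integral zero over it. On this set $|\zeta+s|\leq H$. Hence, for a convex $\eta\in C^2$ that vanishes on $(-\infty,0]$,
\[
\Big|\int\eta'(v)\partial_Ng(u)\Big|=\Big|\int_0^\infty\eta''(s)\int_{\{v>s\}}g'(\zeta+s)\partial_N\Phi\,dx\,ds\Big|\leq\ell\|\partial_N\Phi\|_\infty\int\eta'(v).
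\]
Thus $\frac d{dt}\int\eta(v)\leq\int\eta'(v)Lv\leq0$. Letting $\eta(s)$ tend to $s^+$ and to $(s^+)^2$, and using $\int v^+Lv\leq-\me(v^+)$, we get \eqref{energy}.

Finally, \eqref{eq.v} and \eqref{split} give, for $t\geq t_1$,
\[
v_t+g'(u)\partial_Nv+\theta v\leq L_1v+\|\rho\|_\infty\|w(t_1)\|_1 .
\]
The maximum principle yields \eqref{damp}.
\end{proof}

\section{Proof of the main result}\label{proofs}

From now on (H1) and (H2) hold, and $S_t$ is the semigroup of \eqref{main}. Since $f$ is odd, $S_t(-\varphi)=-S_t\varphi$ and $|S_t\varphi|\leq S_t|\varphi|$. The hypotheses imply
\begin{equation}\label{symbol}
\re\psi(\xi)\geq c\min\{1,|\xi|^\sigma\},\qquad|\psi(\xi)|\leq C(|\xi|^\sigma+|\xi|^2).
\end{equation}
Under (H2a), the lower bound away from the origin comes from $\re\psi(\xi)\geq\int(1-\cos(\xi\cdot z))\rho(z)\,dz$ and the Riemann--Lebesgue lemma.

For $\la\geq1$ we use the mass-preserving scaling
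\[
u_\la(t,x)=\la^\alpha u(\la t,\la^{1/\sigma}x',\la^\beta x_N).
\]
The function $u_\la$ solves
\begin{equation}\label{scaled}
\partial_tu_\la+\kappa_\la\partial_Nf(u_\la)=L_\la u_\la,\qquad\kappa_\la=\la^{1-\beta-\alpha(q-1)},
\end{equation}
where $L_\la$ has the symbol $\psi_\la(\xi)=\la\psi(\la^{-1/\sigma}\xi',\la^{-\beta}\xi_N)$. We have $\kappa_\la=1$ if $q\leq q_*$, while $\kappa_\la\le1$ and $\kappa_\la\to0$ if $q>q_*$. By (H1), $L_\la\to L_0$ if $q\geq q_*$ and $L_\la\to L_0'$ if $q<q_*$. So \eqref{scaled} converges to \eqref{limit} in the sense of Theorem \ref{wp}. Also $|\psi_\la(\xi)|\leq C(|\xi|^\sigma+|\xi|^2)$, uniformly in $\la\geq1$.

We begin with the decay of the solutions. It is a consequence of the next two results, which are proved at the end of the section.

\begin{proposition}\label{levels}
Let $m>0$, $\Lambda>2$ and $\eps\in(0,1)$. There exist $k_0>0$ and $t_0\ge1$ such that
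\begin{equation}\label{est.levels}
\|(S_t\varphi-2K)^+\|_1\leq\|(\varphi-\Lambda K)^+\|_1+\eps\|(\varphi-K)^+\|_1
\end{equation}
whenever $\varphi\geq0$, $\|\varphi\|_1\leq m$, $t\geq t_0$ and $K\geq k_0t^{-\alpha}$. If $q\leq q_*$, then $k_0$ does not depend on $\eps$.
\end{proposition}

\begin{lemma}\label{dg}
Let $d=N/\sigma$ and let $w$ be as in Lemma \ref{prop}{\rm(c)}. For each $\eps\in(0,1)$ there are $C_\eps$ and $s_\eps$ such that
\begin{equation}\label{nash}
\|w(t+s)\|_2^2\leq\eps\|w(t)\|_2^2+C_\eps s^{-d}\|w(t)\|_1^2,\qquad t\geq0,\ s>s_\eps .
\end{equation}
Moreover, for all $T>0$,
\begin{equation}\label{sup}
\|w(T)\|_\infty\leq C\big(T^{-d}\|w(0)\|_1\|w(0)\|_\infty\big)^{1/2}+e^{-cT}\|w(0)\|_\infty .
\end{equation}
The constants $C,c>0$ depend only on $L$, and $C_\eps,s_\eps$ only on $L$ and $\eps$.
\end{lemma}

\begin{theorem}\label{decay}
Let $1<p<\infty$ and $\varphi\in L^1\cap L^p$. Then the solution of \eqref{main} satisfies
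\begin{equation}\label{decay.p}
\|u(t)\|_p\leq C(1+t)^{-\alpha(1-\frac1p)},\qquad t\geq0,
\end{equation}
and
\begin{equation}\label{ui}
\lim_{k\to\infty}\limsup_{\la\to\infty}\int_{\{|u_\la(1)|>k\}}|u_\la(1)|^p\,dx=0 .
\end{equation}
If $q\geq q_*$ and $\varphi\in L^1\cap L^\infty$, then \eqref{decay.p} also holds for $p=\infty$.
\end{theorem}

\begin{proof}
We may assume $\varphi\geq0$. Let $\mu=2^{1+\alpha}$ and
\[
\mm(\la,k)=\|(u_\la(1)-k)^+\|_1=\|(u(\la)-k\la^{-\alpha})^+\|_1 .
\]
Proposition \ref{levels}, with datum $u(\la)$ and $t=\la$, gives
\begin{equation}\label{rec}
\mm(2\la,\mu k)\leq\mm(\la,\Lambda k)+\eps\mm(\la,k),\qquad\la\geq t_0,\ k\geq k_0 .
\end{equation}
Choose $\Lambda$ and $\eps$ so that $\mu^{p-1}(\Lambda^{1-p}+\eps)\leq1/2$. The quantity $I(\la,k)=\int_k^\infty\mm(\la,s)s^{p-2}\,ds$ satisfies
\begin{equation}\label{I}
c_p\int_{\{u_\la(1)>4k\}}u_\la(1)^p\,dx\leq I(\la,k)\leq\frac{\|u_\la(1)\|_p^p}{p(p-1)} .
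\end{equation}
Integrating \eqref{rec}, we find $I(2\la,\mu k)\leq\frac12I(\la,k)$ for $\la\geq t_0$ and $k\geq k_0$. Since $\mm\leq\|\varphi\|_1$, it follows that $I(2\la,k_0)\leq\frac12I(\la,k_0)+C$. By \eqref{I}, $I(\cdot,k_0)$ is bounded on $[t_0,2t_0]$, and hence on $[t_0,\infty)$. Iterating again,
\[
I(\la,\mu^nk_0)\leq C2^{-n}\qquad\text{for }\la\geq2^nt_0 .
\]
Together with \eqref{I}, this proves \eqref{ui} and shows that $\|u_\la(1)\|_p$ is bounded, which gives \eqref{decay.p}.

If $q\geq q_*$, then $\alpha=d$. For large $T$, estimate \eqref{sup} with $w=u(T+\cdot)$ and Young's inequality give
\[
\|u(2T)\|_\infty\leq2^{-d-1}\|u(T)\|_\infty+CT^{-d}.
\]
So $T^d\|u(T)\|_\infty$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asimp}]
In Steps 1--3 we assume that $0\leq\varphi\in C_c^\infty(\rr^N)$ and $M>0$.

\medskip
\textbf{Step 1. Control of the tails.}
For $\phi\in C_c^\infty(\rr^N)$, equation \eqref{scaled} gives
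\begin{equation}\label{weak}
\Big|\int\big(u_\la(t)-u_\la(0)\big)\phi\Big|\leq Mt\|L_\la^*\phi\|_\infty+\kappa_\la\int_0^t\!\!\int u_\la^q|\partial_N\phi| .
\end{equation}
If $q<1$, the last term is at most $tM^q\|\partial_N\phi\|_{1/(1-q)}$. If $q>1$, we use \eqref{decay.p} and $\alpha(q-1)\geq\max\{1-\beta,0\}$ to get
\[
\kappa_\la\int_0^t\|u_\la(s)\|_q^q\,ds\leq C\la^{-\beta}\int_0^{\la t}(1+s)^{-\alpha(q-1)}ds\leq Ct^{\min\{\beta,1\}} .
\]
In both cases the right side of \eqref{weak} tends to zero as $t\to0$, uniformly in $\la\geq1$.

Now take $\phi=\chi_{r,R}$. We have $\|\partial_N\phi\|_\infty=C/R$ and, if $q<1$, $\|\partial_N\phi\|_{1/(1-q)}=Cr^{(N-1)(1-q)}R^{-q}$. Choose first $r$ and then $R$ large. Since mass is conserved, we obtain for every $T$
\begin{equation}\label{tight}
\lim_{R\to\infty}\ \sup_{\la\geq1,\ t\leq T}\int_{|x|>R}u_\la(t,x)\,dx=0 .
\end{equation}

\textbf{Step 2. Compactness in $L^1(\rr^N)$.}
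We claim that
\begin{equation}\label{equi}
\|\tau_hu_\la(1)-u_\la(1)\|_1\to0\quad\text{as }|h|+\la^{-1}\to0 .
\end{equation}
Let $\me_\la$ be the energy of $L_\la$. By \eqref{energy} and \eqref{decay.p} there is $t_\la\in[1/2,1]$ with $\me_\la(u_\la(t_\la))\leq C$. By \eqref{symbol}, $\re\psi_\la(\xi)\geq c\min\{\la,|\xi'|^\sigma\}$. Hence, for $h=(h',0)$,
\[
|e^{ih\cdot\xi}-1|^2\leq4\min\{1,|h|^\sigma|\xi'|^\sigma\}\leq C(|h|^\sigma+\la^{-1})\re\psi_\la(\xi).
\]
So $\|\tau_hu_\la(t_\la)-u_\la(t_\la)\|_2^2\leq C(|h|^\sigma+\la^{-1})$. By \eqref{tight} the $L^1$ norm also tends to zero, and contraction carries this to $t=1$. If $q\geq q_*$, the same argument applies with $\xi$ in place of $\xi'$ and with any $h$, which proves \eqref{equi}.

It remains to treat $q<q_*$ and $h$ parallel to $e_N$. Fix $0<K<H$. Let $v$ be the value at time $1/2$ of the solution of \eqref{scaled} with datum $\min\{u_\la(1/2),H\}$. Let $w$ be the value at time $1/2$ of the corresponding function of Lemma \ref{prop}(b). Then
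\[
\|u_\la(1)-v\|_1\leq\frac{\|u_\la(1/2)\|_2^2}H\leq\frac CH,\qquad(v-w)^+\leq\min\{u_\la(1),K\},\qquad\int w\leq M.
\]
Consequently
\[
\|u_\la(1)-w\|_1\leq2\int(u_\la(1)-w)^+\leq\frac CH+2\int\min\{u_\la(1),K\}.
\]
By \eqref{tight}, this is as small as we wish, uniformly in $\la$, if $H$ is large and $K$ is small.

After replacing $h$ by $-h$ if necessary, Lemma \ref{prop}(b) gives $\tau_hw\leq w+C_{K,H}|h|$. Thus, for $|h|\leq1$ and $R>1$,
\begin{align*}
\tfrac12\|\tau_hu_\la(1)-u_\la(1)\|_1&=\int\big(\tau_hu_\la(1)-u_\la(1)\big)^+\\
&\leq\int_{|x|>R-1}u_\la(1)+2\|u_\la(1)-w\|_1+C_{K,H}R^N|h| .
\end{align*}
This proves \eqref{equi}.

Let $\la_n\to\infty$. By \eqref{tight}, \eqref{equi} and the Kolmogorov--Riesz theorem, $\{u_{\la_n}(1)\}$ is relatively compact in $L^1$. The same holds for $\{u_{\la_n}(t)\}$ for each $t>0$, since $u_\la(t)$ is a fixed dilation of $u_{\la t}(1)$.

\medskip
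\textbf{Step 3. Identification of the limit.}
Along a subsequence, $u_{\la_n}(1/j)$ converges in $L^1$ for every integer $j\geq1$. By Theorem \ref{wp}, $u_{\la_n}$ then converges in $C_{loc}((0,\infty);L^1)$ to a function $U\geq0$ of mass $M$, which evolves by the semigroup of \eqref{limit}. By Step 1, $\int U(t)\phi\to M\phi(0)$ as $t\to0$ for $\phi\in C_c^\infty$. Since $U\geq0$ has mass $M$, this extends to bounded continuous $\phi$. So $U$ is a source solution.

Let $V$ be any source solution of mass $M$. Apply Lemma \ref{prop}(a) between the times $s$ and $t$ and let $s\to0$. We see that $\bar U(t)$ and $\bar V(t)$ both have Fourier transform $Me^{-t\psi_0(\xi',0)}$, so they are equal.

Fix $h>0$ and consider
\[
\int_{-\infty}^yU(s)\,dx_N-\int_{-\infty}^{y+2h}V(s)\,dx_N .
\]
For $y\leq-h$ this is at most $\int_{-\infty}^{-h}U(s)\,dx_N$. For $y\geq-h$ it is at most $\int_h^\infty V(s)\,dx_N$, because $\bar U(s)=\bar V(s)$. By Lemma \ref{prop}(a), for $0<s<t$,
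\[
\md\big(U(t),\tau_{2he_N}V(t)\big)\leq\md\big(U(s),\tau_{2he_N}V(s)\big)\leq\int_{|x_N|\geq h}\big(U(s)+V(s)\big)dx .
\]
Letting $s\to0$ and then $h\to0$ gives $\md(U(t),V(t))=0$. By symmetry $\md(V(t),U(t))=0$. The primitives in $x_N$ therefore coincide, and $U=V$.

We denote this solution by $U_M$. By uniqueness, the whole family converges: $u_\la(t)\to U_M(t)$ in $L^1$ for every $t>0$. The identity $(u_\la)_{\la'}=u_{\la\la'}$ gives the form \eqref{self}, with $F_M=U_M(1)$. Since $f$ is odd, the unique source solution of mass $-M$ is $-U_M$, and clearly $U_0=0$. In these terms \eqref{lim.t} reads
\begin{equation}\label{goal}
\|u_\la(1)-F_M\|_p\to0\quad\text{as }\la\to\infty.
\end{equation}

We next show that $F_M$ is bounded. If $q>q_*$, then $U_M(t)=MG_t$, where $\widehat{G_t}=e^{-t\psi_0}$ is integrable. If $q\leq q_*$, take $\Lambda=2\mu$ and $k=k_0$ in \eqref{rec}. Let $\la\to\infty$ and then $\eps\to0$, recalling that $k_0$ does not depend on $\eps$. We obtain
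\[
\|(F_M-\mu k_0)^+\|_1\leq\|(F_M-2\mu k_0)^+\|_1,
\]
which forces $F_M\leq\mu k_0$.

\medskip
\textbf{Step 4. General integrable data.}
By density and contraction, \eqref{lim.t} with $p=1$ holds for every nonnegative $\varphi\in L^1$. Comparing multiples of one nonnegative datum shows that $U_m\leq U_{m'}$ for $0\leq m\leq m'$. In particular $\|U_{m'}(t)-U_m(t)\|_1=m'-m$.

Now let $\varphi\in L^1$ be arbitrary, and put $m_\pm(t)=\|u^\pm(t)\|_1$. For $t\geq T$, comparison gives
\[
0\leq u^\pm(t)\leq S_{t-T}\big(u^\pm(T)\big).
\]
Thus $m_\pm(t)$ decreases to a limit $m_\pm$, with $m_+-m_-=M$, and
\[
\big\|u^\pm(t)-S_{t-T}\big(u^\pm(T)\big)\big\|_1\leq m_\pm(T)-m_\pm .
\]
We apply the result for nonnegative data to $u^\pm(T)$. The time shift is harmless, because $\|U_m(t-T)-U_m(t)\|_1=\|U_m(1-T/t)-U_m(1)\|_1\to0$. We find
\[
\limsup_{t\to\infty}\|u^\pm(t)-U_{m_\pm}(t)\|_1\leq2\big(m_\pm(T)-m_\pm\big).
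\]
Since $T$ is arbitrary, the left side is zero. But $\min\{u^+,u^-\}=0$, so
\[
\min\{m_+,m_-\}=\int\min\{U_{m_+}(t),U_{m_-}(t)\}\,dx\leq\sum_\pm\|u^\pm(t)-U_{m_\pm}(t)\|_1\to0 .
\]
Hence $m_\pm=M^\pm$, and \eqref{lim.t} holds for $p=1$.

If $1<p<\infty$ and $\varphi\in L^1\cap L^p$, then for $k\geq\|F_M\|_\infty$
\[
\|u_\la(1)-F_M\|_p^p\leq(2k)^{p-1}\|u_\la(1)-F_M\|_1+2^p\int_{\{|u_\la(1)|>k\}}|u_\la(1)|^p .
\]
Now \eqref{goal} follows from \eqref{ui}. This proves (i).

\medskip
\textbf{Step 5. Uniform convergence.}
Let $q\geq q_*$, $q>1$ and $\varphi\in L^1\cap L^\infty$. We first check that $F_M$ belongs to the space $C_0(\rr^N)$ of continuous functions vanishing at infinity. This is clear if $q>q_*$.

If $q=q_*$, then $\sigma>1$. Removing the jumps $|z|>1$ from $L_0$ changes $\psi_0$ by a bounded function and leaves a smooth symbol whose derivatives grow at most polynomially. So $G_1$ is the convolution of a probability measure with a Schwartz function, and $\|\nabla G_t\|_1=Ct^{-1/\sigma}$. The integral in Duhamel's formula
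\[
F_M=G_{1/2}\ast U_M(1/2)-\int_{1/2}^1\partial_NG_{1-s}\ast f(U_M(s))\,ds
\]
therefore converges in $C_0(\rr^N)$, and $F_M\in C_0(\rr^N)$. By \eqref{self}, $U_M\in C((0,\infty);C_0(\rr^N))$.

Fix $\delta>0$ and $\Phi\in C_c^\infty$ with $\|\Phi-F_M\|_\infty\leq\delta$. By Theorem \ref{decay} there is $H\geq\|\Phi\|_\infty$ such that $|u_\la(t)|\leq H$ for $t\geq1/2$ and $\la\geq1$. Choose
\[
c_\Phi>\sup_{\la\geq1}\|L_\la\Phi\|_\infty+qH^{q-1}\|\partial_N\Phi\|_\infty,
\]
and then $s\in(0,1/2)$ with $c_\Phi s\leq\delta$ and $\|U_M(1-s)-F_M\|_\infty\leq\delta$. Set
\[
w_\la(t)=\big(u_\la(1-s+t)-\Phi-c_\Phi t-2\delta\big)^+ .
\]
Then $\|w_\la(0)\|_\infty\leq2H$ and $\|w_\la(0)\|_1\leq\|u_\la(1-s)-U_M(1-s)\|_1\to0$.

Since $\kappa_\la\leq1$, undoing the scaling turns $w_\la$ into a function as in Lemma \ref{prop}(c) for \eqref{main}. We apply \eqref{sup} to it with $T=\la s$. As $\alpha=d$, this gives
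\[
\|w_\la(s)\|_\infty\leq C\big(s^{-d}H\|w_\la(0)\|_1\big)^{1/2}+2He^{-c\la s}\to0 .
\]
Therefore $\limsup_{\la\to\infty}\|(u_\la(1)-F_M)^+\|_\infty\leq4\delta$. The same argument applies to $-u$, and (ii) follows.

\medskip
\textbf{Step 6. Failure of uniform convergence for $q<q_*$.}
We may assume $M>0$, and we write $F=F_M$. Suppose that \eqref{lim.t} with $p=\infty$ holds for two translates of $\varphi$ whose shifts differ by $h_0e_N\neq0$. Then $\|\tau_{h_0t^{-\beta}e_N}F-F\|_\infty\to0$ as $t\to\infty$. Hence the bounded function
\[
\Sigma(y)=\|F(\cdot,y)\|_{L^\infty(\rr^{N-1})}
\]
has a continuous representative. We show that this is impossible.

Let $a_1(y)=\int F(x',y)\,dx'$ and $a_q(y)=\int F^q(x',y)\,dx'$. Take $0\leq\vartheta\in C_c^\infty(\rr)$ and $\Theta(y)=\int_{-\infty}^y\vartheta$. Test \eqref{limit} with $\Theta(x_N)\chi_{r,R}(x)$, and let $R\to\infty$ and then $r\to\infty$. Since $L_0'$ acts only on $x'$, estimates \eqref{cut} and \eqref{flux} and monotone convergence give
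\[
\int\big(U_M(t_2)-U_M(t_1)\big)\Theta(x_N)\,dx=\int_{t_1}^{t_2}\!\!\int U_M^q\,\vartheta(x_N)\,dx\,dt,\qquad0<t_1<t_2.
\]
By \eqref{self} and $\alpha q=1+(N-1)/\sigma$, this means that
\[
\int_\rr\vartheta(y)\int_{t_1}^{t_2}\beta yt^{-\beta}a_1(yt^{-\beta})\,\frac{dt}t\,dy=\int_\rr\vartheta(y)\int_{t_1}^{t_2}a_q(yt^{-\beta})\,\frac{dt}t\,dy .
\]
Hence $a_q(y)=\beta y\,a_1(y)$ for almost every $y$.

The set $O=\{\Sigma>0\}$ is open and nonempty. Almost everywhere on $O$ we have $0<a_1<\infty$ and $a_q>0$. Moreover $a_q\leq\Sigma^{q-1}a_1$ if $q>1$, and $a_q\geq\Sigma^{q-1}a_1$ if $q<1$. In both cases
\[
O\subset(0,\infty)\qquad\text{and}\qquad\Sigma(y)\geq(\beta y)^{\frac1{q-1}}\quad\text{on }O.
\]
Let $y_0=\sup O$ if $q>1$, and $y_0=\inf O$ if $q<1$. Since $\Sigma$ is bounded, $0<y_0<\infty$. By continuity $\Sigma(y_0)>0$, although $y_0\notin O$. This contradiction proves (iii).
\end{proof}

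\begin{remark}\label{norate}
No rate in \eqref{lim.t} with $p=1$ holds for all data in $L^1\cap L^\infty$. Given a positive function $\omega(t)\to0$, choose $t_j\to\infty$ with $\omega(t_j)\leq4^{-j}$. Let $\varphi_0$ be a bounded probability density, and let $\varphi=\sum_{j\geq1}2^{-j}\tau_{x_j}\varphi_0$. Then $u(t_j)\geq\tau_{x_j}S_{t_j}(2^{-j}\varphi_0)$. If each $|x_j|$ is large enough, it follows that
\[
\|u(t_j)-U_1(t_j)\|_1\geq2^{-j-1}\geq2^{j-1}\omega(t_j).
\]
\end{remark}

It remains to prove Proposition \ref{levels} and Lemma \ref{dg}. For the first we use a splitting of the linear kernel that is familiar from local limit theorems.

\begin{lemma}\label{kernel}
For $t\geq1$ we can write $P_t'=R_t+E_t$, where $R_t$ and $E_t$ are nonnegative measures, $R_t$ has a density bounded by $Ct^{-(N-1)/\sigma}$, and $E_t$ has mass at most $Ce^{-ct}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{levels}]
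Replacing $\varphi$ by $\min\{\varphi,\Lambda K\}$ changes $S_t\varphi$ by at most $\|(\varphi-\Lambda K)^+\|_1$ in $L^1$. So we may assume $0\leq\varphi\leq\Lambda K$, and we must show that
\[
\|(S_t\varphi-2K)^+\|_1\leq\eps\|(\varphi-K)^+\|_1 .
\]

\textbf{Case I. $q\leq q_*$.}
On $[K,\Lambda K]$ we have $|f''|\geq c_\Lambda K^{q-2}$, with $c_\Lambda=q|q-1|\min\{1,\Lambda^{q-2}\}$. Let $w$ be the function of Lemma \ref{prop}(b) with $H=\Lambda K$, and let
\[
\Omega=\big\{x':\ \bar w(t,x')\geq\tfrac12c_\Lambda tK^q\big\}.
\]
By that lemma, $(S_t\varphi-2K)^+\leq(w(t)-K)^+$, and $w(t)\leq K$ outside $\Omega\times\rr$.

Since $\alpha q=1+(N-1)/\sigma$, we have $tK^q\geq k_0^qt^{-(N-1)/\sigma}$. By Lemma \ref{kernel} we can choose $k_0$, independently of $\eps$, so that
\[
R_t\ast\bar w(0)\leq Cmt^{-(N-1)/\sigma}\leq\tfrac14c_\Lambda tK^q .
\]
Lemma \ref{prop}(a) gives $\bar w(t)=(R_t+E_t)\ast\bar w(0)$. Hence $\bar w(t)\leq2E_t\ast\bar w(0)$ on $\Omega$, and
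\[
\|(S_t\varphi-2K)^+\|_1\leq\int_\Omega\bar w(t)\,dx'\leq2Ce^{-ct}\|(\varphi-K)^+\|_1 .
\]
It suffices to take $t_0$ large.

\textbf{Case II. $q>q_*$.}
Now $\alpha=d$. Let $w(t)=(S_t\varphi-K)^+$, so that $w(0)\leq\Lambda K$. We use \eqref{nash} with $\eps/(2\Lambda)$ in place of $\eps$. For $t\geq t_0$,
\[
\|(S_t\varphi-2K)^+\|_1\leq\frac{\|w(t)\|_2^2}K\leq\Big(\frac\eps2+\frac{Cm}{Kt^\alpha}\Big)\|w(0)\|_1 .
\]
It suffices to take $k_0\geq2Cm/\eps$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dg}]
Split the Fourier integral at $|\xi|=r^{-1/\sigma}$ and use \eqref{symbol}. This gives Nash's inequality in the form
\[
\|w\|_2^2\leq C_1r\,\me(w)+C_1r^{-d}\|w\|_1^2 ,
\]
for $r\geq1$, and for all $r>0$ under (H2b). Integrating over $(t,t+s)$ and using \eqref{energy},
\[
s\|w(t+s)\|_2^2\leq C_1r\|w(t)\|_2^2+C_1sr^{-d}\|w(t)\|_1^2 .
\]
The choice $r=\eps s/C_1$ gives \eqref{nash}, with $s_\eps=C_1/\eps$ in general and $s_\eps=0$ under (H2b).

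To prove \eqref{sup}, note that $(w-k)^+$ is again a function as in Lemma \ref{prop}(c), for every $k\geq0$. In particular $\|w(t)\|_\infty$ is nonincreasing. We may assume that $Y=\|w(0)\|_1\|w(0)\|_\infty$ is positive. Fix $\eps=2^{-d-3}$. For $k>0$ to be chosen, put
\[
t_j=\frac T2(1-2^{-j}),\qquad k_j=k(1-2^{-j}),\qquad Y_j=\|(w(t_j)-k_j)^+\|_2^2 .
\]
Then $Y_0\leq Y$ and $\|(w(t_j)-k_{j+1})^+\|_1\leq2^{j+1}Y_j/k$. As long as $T2^{-j-2}>s_\eps$, estimate \eqref{nash} gives
\[
Y_{j+1}\leq\eps Y_j+C_2\,2^{j(d+2)}T^{-d}k^{-2}Y_j^2 .
\]
Choose $k^2=C_2\eps^{-1}T^{-d}Y$. If $Y_j\leq2^{-j(d+2)}Y$, then $Y_{j+1}\leq2\eps Y_j=2^{-d-2}Y_j$. So the bound $Y_j\leq2^{-j(d+2)}Y$ propagates.

Under (H2b) it holds for all $j$. Then $w(T/2)\leq k$, and \eqref{sup} follows.

Under (H2a) we stop at the first $j$ with $T2^{-j-2}\leq s_\eps=C_1/\eps$. For this $j$ we have $Y_j\leq2^{-jd}Y\leq CT^{-d}Y\leq Ck^2$. Hence
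\[
\|(w(T/2)-2k)^+\|_1\leq\|(w(t_j)-2k)^+\|_1\leq Y_j/k\leq Ck .
\]
We apply \eqref{damp} to $(w-2k)^+$ between $T/2$ and $T$, and obtain
\[
\|w(T)\|_\infty\leq Ck+e^{-\theta T/2}\|w(0)\|_\infty .
\]
This is \eqref{sup}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
If $N=1$ we take $R_t=1$ and $E_t=0$. Under (H2b) we also take $E_t=0$, and the bound follows by Fourier inversion.

Assume (H2a) and $N\geq2$, and let $\rho_1(x')=\bar\rho(-x')$. This function is bounded, has compact support, and has mass $\theta$. By \eqref{split} there is a probability measure $\pi_t$ such that
\[
P_t'=\pi_t\ast e^{-\theta t}\sum_{n\geq0}\frac{t^n}{n!}\rho_1^{\ast n}.
\]
Let $E_t$ be the sum of the terms with $n=0$ and $n=1$, and let $R_t$ be the rest. The mass of $E_t$ is $(1+\theta t)e^{-\theta t}$. For $|\xi'|\leq1$, \eqref{symbol} gives
\[
|\widehat{R_t}(\xi')|\leq e^{-ct|\xi'|^\sigma}+(1+\theta t)e^{-\theta t}.
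\]
For $|\xi'|\geq1$ we have $|\hat\rho_1(\xi')|\leq\theta-c$, and therefore
\[
|\widehat{R_t}(\xi')|\leq t^2|\hat\rho_1(\xi')|^2e^{-ct}.
\]
Since $\rho_1\in L^2(\rr^{N-1})$, we conclude that $\|\widehat{R_t}\|_{L^1(\rr^{N-1})}\leq Ct^{-(N-1)/\sigma}$ for $t\geq1$. Fourier inversion gives the bound on the density.
\end{proof}

\end{document}
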